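\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\T}{{\mathrm{T}}}
\newcommand{\eps}{\epsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title[]{On the existence of parametrizations that are robust to a misspecified random effects distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Battey and Reid showed that, in matched comparisons with a group structure, a symmetric parametrization makes the likelihood equation for a treatment effect unbiased whatever the true and assumed distributions of the random effects. We show that nearly the same protection is available without any group. Consider a regular analytic model with a scalar interest parameter, $r$ independent observations per stratum and an analytic family of assumed densities for the stratum effects. There is an interest-respecting reparametrization in which the asymptotic bias of the maximum likelihood estimator is at most $Ce^{-c\sqrt r}$, uniformly over all true distributions on a compact set. The orthogonal parametrization of Cox and Reid, which leaves a bias of order $r^{-2}$, is the first term of the construction. With $n$ strata, the estimator is asymptotically normal and efficient, and the likelihood ratio statistic is asymptotically chi-squared, once $r$ exceeds a multiple of $(\log n)^2$. For categorical outcomes and any fixed $r$, the likelihood equation can locally be made exactly unbiased.

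\medskip \emph{Some key words:} incidental parameters; integrated likelihood; mixed model; parameter orthogonalization; robust prior; two-index asymptotics.
\end{abstract}

\subsection*{Significance statement}

Differences between individuals, families or centres are routinely represented by random effects with a conveniently chosen distribution, and a wrong choice can bias the estimated effect of a treatment. In some highly symmetric problems the bias is known to disappear when the model is written in the right coordinates. This paper shows that suitable coordinates exist in general. In them the bias decreases faster than any power of the number of observations per individual, and ordinary likelihood confidence intervals remain valid when the individuals vastly outnumber the observations on each.

\section*{Introduction}

Suppose that data come in $n$ strata of $r$ observations, that a parameter $\psi$ is common to all strata, and that each stratum has a nuisance parameter $\gamma$ of its own. Maximization over all these parameters need not give a consistent estimator of $\psi$ \cite{NS1948}. The usual remedy is to give $\gamma$ a parametric distribution and integrate it out. There is seldom a substantive reason for the distribution chosen, and the consequences of an error have been much debated; see McCulloch and Neuhaus \cite{MN2011}.

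Battey and Reid \cite{BR2024} asked what structure allows likelihood inference on $\psi$ to survive an arbitrary error of this kind. They found that the parametrization is decisive. In location and scale models for matched pairs, splitting the treatment effect symmetrically between the two members gives an unbiased likelihood equation for $\psi$, whatever the true and assumed distributions of $\gamma$. Their argument needs a group acting on the sample space. They left open what happens without one, and noted that even a consistent estimator does not bring with it the usual standard errors or likelihood ratio intervals.

For general models, what is known comes from expansions in $1/r$. Arellano and Bonhomme \cite{AB2009} showed that the random effects estimator typically has asymptotic bias of order $r^{-1}$, and characterized the distributions, called robust priors, that reduce it to order $r^{-2}$. Following Lancaster \cite{Lancaster2002}, one way to obtain such a distribution is to use the orthogonal parametrization of Cox and Reid \cite{CoxReid1987}. Standard inference then requires $n=o(r^3)$, as it does for modified profile likelihood; see Sartori \cite{Sartori2003} and De Bin, Sartori and Severini \cite{DSS2015}. Yan et al.\ \cite{Yan2026} have extended robust priors to two-way effects.

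Smaller biases have been obtained by leaving ordinary likelihood. Dhaene and Sun \cite{DS2021} and Schumann \cite{Schumann2023} reach order $r^{-3}$ by correcting the profile likelihood. Higher fixed orders are reached by the jackknife of Dhaene and Jochmans \cite{DJ2015} and the orthogonalized estimating equations of Bonhomme, Jochmans and Weidner \cite{BJW2024}. Building on Bonhomme \cite{Bonhomme2012}, Dhaene and Weidner \cite{DW2023} correct the integrated score repeatedly and conjecture that each step gains an order. Beyhum et al.\ \cite{BDPW2026} pursue a related inversion for average effects.

We show that no correction to the likelihood is needed, because a change of coordinates removes the bias to all orders at once. The assumed distribution is retained, the estimator is the global maximizer of a genuine likelihood, and $n$ may be as large as $e^{c\sqrt r}$. We know of no earlier general construction of a parametrization, or of a prior not depending on the data, that goes beyond order $r^{-2}$.

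Two older ideas are used. One is to move the assumed distribution along a least favourable curve, in the sense of Severini and Wong \cite{SW1992}. The other is to truncate a divergent expansion near its smallest term, as in the averaging theory of Neishtadt \cite{Neishtadt1984}. The estimates for Laplace's method are of the kind found in Sj\"ostrand \cite{Sjostrand1982}.

The main results are in \S\ref{secMain}, together with an exact result for categorical outcomes. Section \ref{secExamples} treats matched pairs, two-group problems and generalized linear mixed models, and \S\ref{secDiscussion} sets out what remains unproved. Proofs are in Appendix \ref{secProofs}.

\section{Robust parametrization in general models}\label{secMain}

\subsection{Setting}

A stratum consists of independent observations $Y=(Y_1,\ldots,Y_r)$, where $Y_t$ has density $f_t(y;\theta)$ with respect to some measure. The dependence on $t$ accommodates treatment groups and fixed covariates. The parameter $\theta=(\psi,\gamma)$ lies in $\Theta=\Psi\times\Gamma$, where $\Psi$ is a compact interval and $\Gamma$ is a compact box in $\RR^d$, both with nonempty interior. Write $\ell_t=\log f_t$. The assumed density of the random effect is $h(\cdot\,;\lambda)$, where $\lambda$ lies in a compact box $\Lambda\subset\RR^q$. The case $q=0$ corresponds to a single assumed density.

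We impose the following conditions, for some constants $a,A>0$.
\begin{itemize}
\item[(C1)] Each $\ell_t(y;\cdot)$ extends holomorphically to a bounded complex neighbourhood $\mathcal U$ of $\Theta$, and $M_t(y)=\sup_{\mathcal U}|\ell_t(y;\cdot)|$ satisfies $\EE_\theta\exp\{aM_t(Y_t)\}\le A$ for $\theta\in\Theta$.
\item[(C2)] For $\theta,\theta'\in\Theta$, $\;r^{-1}\sum_t\EE_\theta\{\ell_t(Y_t;\theta)-\ell_t(Y_t;\theta')\}\ge a|\theta-\theta'|^2$.
\item[(C3)] For $\theta\in\Theta$, $\;\sum_t\EE_\theta\{\nabla^2_{\psi\gamma}\ell_t(Y_t;\theta)\}=0$.
\item[(C4)] The function $h$ is positive and analytic on a neighbourhood of $\Gamma\times\Lambda$, and $h(\cdot\,;\lambda)$ integrates to one over $\Gamma$.
\end{itemize}

Condition (C2) expresses identifiability with positive Fisher information. Condition (C4) admits, for example, the normal family truncated to $\Gamma$. Condition (C3) is a choice of starting coordinates. Given any analytic parametrization $(\psi,\xi)$ with information matrix $i$, it is achieved by solving the equation of Cox and Reid \cite{CoxReid1987},
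\begin{equation}\label{eqCR}
\partial\xi/\partial\psi=-i_{\xi\xi}^{-1}i_{\xi\psi},\qquad \xi(\psi_0,\gamma)=\gamma .
\end{equation}
This is always possible on a short interval $\Psi$, and is possible on any compact interval over which the solutions stay in a compact part of the parameter space.

Now let $\tilde\gamma=\tau(\gamma;\psi,\lambda)$ be a new coordinate for the nuisance parameter, where $\tau(\cdot\,;\psi,\lambda)$ is a diffeomorphism of $\Gamma$. The meaning of $\psi$ is unchanged. If $\tilde\gamma$ is assumed to have density $h(\cdot\,;\lambda)$, the assumed density of the stratum is
\begin{equation}\label{eqAssumed}
\check m(y;\psi,\lambda)=\int_\Gamma\prod_{t=1}^r f_t(y_t;\psi,\gamma)\,\tilde h(\gamma;\psi,\lambda)\,d\gamma,\qquad \tilde h=h(\tau;\lambda)\,|\det\nabla_\gamma\tau| .
\end{equation}

\begin{definition}[score bias]
The score bias of the parametrization $\tau$ is
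\[
b(\psi,\gamma,\lambda)=\EE_{\psi,\gamma}\{\nabla_\psi\log\check m(Y;\psi,\lambda)\}.
\]
\end{definition}

If the stratum effect really has distribution $F$, the expected score is $\int b\,dF$. The unbiasedness condition in \cite{BR2024} therefore holds for every $F$ exactly when $b$ vanishes identically.

\begin{example}\label{exNS}
Let the $Y_t$ be normal with mean $\gamma$ and variance $\psi$, so that (C3) holds. For this illustration we ignore the truncation to $\Gamma$. The likelihood is the product of a factor from the residual sum of squares, whose score is unbiased, and the density of the stratum mean. The latter is the convolution of $\tilde h$ with a normal density of variance $\psi/r$. If $\tau$ is the identity, then
\[
b=h''(\gamma)/\{2rh(\gamma)\}+O(r^{-2}),
\]
so orthogonality alone leaves a score bias of order $r^{-1}$.
\end{example}

\subsection{Existence of a robust parametrization}

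Fix a compact set $\Gamma_0$ in the interior of $\Gamma$. It is the set in which the true stratum effects are allowed to lie.

\begin{theorem}\label{thmMain}
Assume {\rm(C1)--(C4)}. There are positive constants $c$, $C$ and $r_0$, depending only on $\Theta$, $\Gamma_0$, $\Lambda$, $\mathcal U$, $a$, $A$ and $h$, with the following property. For $r\ge r_0$ there is a smooth family of diffeomorphisms $\tau(\cdot\,;\psi,\lambda)$ of $\Gamma$ such that
\begin{equation}\label{eqMain}
|b(\psi,\gamma,\lambda)|\le C\exp(-c\sqrt r)\qquad(\psi\in\Psi,\ \gamma\in\Gamma_0,\ \lambda\in\Lambda).
\end{equation}
The difference $\tau(\gamma;\psi,\lambda)-\gamma$ and each of its derivatives are uniformly $O(r^{-1})$.
\end{theorem}

The map $\tau$ is determined by the model, the design and $h$. It involves neither the data nor the true distribution of the stratum effects.

To see why it exists, write $\tilde h=he^w$. The score in \eqref{eqAssumed} is the posterior mean of $\sum_t\nabla_\psi\ell_t+\nabla_\psi w$. The posterior concentrates as $r$ increases, which leads to an expansion
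\begin{equation}\label{eqFormal}
b\sim\nabla_\psi w+\sum_{j\ge1}r^{-j}\,b_j(w,\nabla_\psi w).
\end{equation}
Here $b_j$ differentiates its arguments with respect to $\gamma$ only. Orthogonality is what removes the other terms of order one. Since $\psi$ is scalar, $b=0$ is an evolution equation with $\psi$ in the role of time, and it has a formal solution $w=\sum_{k\ge1}r^{-k}w_k$ found by successive integrations.

Each step consumes two derivatives, and the series generally diverges. The main part of the proof shows that its $k$th term is at most $(Ck^2/r)^k$, and that the true score bias follows \eqref{eqFormal} through a number of terms proportional to $\sqrt r$.

\begin{example}[Continuation of Example \ref{exNS}]\label{exNS2}
The density of the stratum mean is free of $\psi$ if $\tilde h$ satisfies the backward heat equation $\nabla_\psi\tilde h=-\tilde h''/(2r)$. The formal solution is
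\[
\tilde h=\sum_{k\ge0}\frac1{k!}\Bigl(-\frac{\psi-\psi_0}{2r}\Bigr)^kh^{(2k)} .
\]
If $h$ is normal with variance $\lambda$ and $r$ is large, the sum is normal with variance $\lambda-(\psi-\psi_0)/r$, and $\tau$ can be taken to be a rescaling. If $h$ is logistic, its complex poles make the coefficients grow factorially, and the series has to be truncated.
\end{example}

\begin{remark}\label{remFinite}
Keeping a fixed number $k$ of the terms $w_1,w_2,\ldots$ gives $b=O(r^{-k-1})$, and hence an asymptotic bias of order $r^{-k-2}$ for the estimator. This follows from the same proofs. The case $k=0$ is the known result for orthogonal parameters.
\end{remark}

\subsection{Likelihood inference}

Consider $n$ independent strata of size $r$. Their designs may differ, provided that (C1)--(C4) hold with common constants, and each is parametrized as in Theorem \ref{thmMain}. Let $(\hat\psi,\hat\lambda)$ be any global maximizer over $\Psi\times\Lambda$ of
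\[
L(\psi,\lambda)=\sum_{i=1}^n\log\check m_i(Y_i;\psi,\lambda).
\]
The true value $\psi^*$ is interior to $\Psi$, and the true stratum effects $\gamma_1,\ldots,\gamma_n$ are arbitrary points of $\Gamma_0$. Put
\[
I_n=\sum_{i,t}\EE\{\nabla_\psi\ell_{it}(Y_{it};\psi^*,\gamma_i)\}^2 .
\]
By (C3), $I_n^{-1}$ is the Cram\'er--Rao bound for $\psi$ when the $\gamma_i$ are unknown constants.

\begin{theorem}\label{thmInference}
There are positive constants $c$, $C$ and $r_0$ such that the following hold uniformly in $\gamma_1,\ldots,\gamma_n\in\Gamma_0$.
\begin{itemize}
\item[(i)] Uniformly in $n\ge1$ and $r\ge r_0$,
\[
|\hat\psi-\psi^*|\le C\exp(-c\sqrt r)+O_p\{(nr)^{-1/2}\}.
\]
\item[(ii)] If $r\to\infty$ and $n\le\exp(c\sqrt r)$, then
\[
I_n^{1/2}(\hat\psi-\psi^*)\to_d N(0,1),\qquad 2\Bigl\{L(\hat\psi,\hat\lambda)-\max_\lambda L(\psi^*,\lambda)\Bigr\}\to_d\chi^2_1,
\]
and $-\nabla^2_{\psi\psi}L(\hat\psi,\hat\lambda)/I_n\to_p1$.
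\end{itemize}
\end{theorem}

By conditioning, the conclusions hold when the $\gamma_i$ are random with any joint distribution on $\Gamma_0^n$. They need not be independent or identically distributed, and they may depend on the covariates. No concavity of $L$ is assumed, and $\hat\lambda$ need not converge. Part (i) bounds the inconsistency when $r$ is fixed and $n\to\infty$. Part (ii) says that the usual standard errors and likelihood ratio intervals are correct without a sandwich adjustment.

\subsection{Exact solutions for categorical outcomes}

When $Y$ takes finitely many values, $b=0$ is a finite system of ordinary differential equations. It can then be solved locally for any $r$, without (C2) or (C3).

Let $p(\psi,\gamma)$ be the vector of probabilities of the possible values of $Y$, assumed positive and analytic on a neighbourhood of $\Theta$. Let $V_\psi$ be the linear span of $\{p(\psi,\gamma):\gamma\in\Gamma\}$. Its dimension is the rank of the analytic matrix $\int pp^\T d\gamma$, and so is constant apart from finitely many values of $\psi$.

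\begin{proposition}\label{propExact}
Let $h$ be a single density satisfying {\rm(C4)}, and let $\psi_0$ not be one of these exceptional values. On an interval around $\psi_0$ there is a parametrization in which $b(\psi,\gamma)=0$ for all $\gamma\in\Gamma$. Its score is the efficient score for $\psi$ in the model with an unrestricted random effects distribution, evaluated at the assumed distribution.
\end{proposition}

The likelihood equation then has a consistent root under every true distribution for which the expected second derivative in $\psi$ is negative. If the efficient information is positive, this includes all distributions near the assumed one. For Rasch and matched case--control models, Rice \cite{Rice2004} studied mixing distributions that reproduce the conditional likelihood. Proposition \ref{propExact} does not require a conditional likelihood to exist.

\section{Examples}\label{secExamples}

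\subsection{Matched pairs}

Suppose that a stratum consists of independent replicates of a symmetrically parametrized location or scale pair, and that (C1) and (C2) hold. The antisymmetry argument of \cite{BR2024} shows that the score is unbiased for every $h$ and every number of replicates. Hence $b_j(0,0)=0$ for all $j$ in \eqref{eqFormal}, and $w=0$. The construction therefore returns the symmetric parametrization unchanged.

\begin{remark}
It is conjectured in \cite{BR2024} that a symmetric parametrization gives an antisymmetric score in every transformation model. This fails for the two-parameter location--scale group. There the standardized observations are $u_1=(y_1-\psi_2)/\psi_1$ and $u_0=\psi_1y_0+\psi_2$, and the two Jacobians cancel. If $s$ is the logarithmic derivative of their common density, the score for $\psi_2$ is $s(u_0)-s(u_1)/\psi_1$. Antisymmetry would make this vanish whenever $u_0=u_1$, which requires $\psi_1=1$.
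\end{remark}

\subsection{Two-group problems}\label{secTwoGroup}

Let a stratum contain $r_1$ treated and $r_0'$ untreated individuals, with $r=r_1+r_0'$ and $r_1/r$ bounded away from $0$ and $1$. In a location model with Student or logistic errors, unequal group sizes destroy the symmetry used in \cite{BR2024}. Write the two locations as $\gamma+\psi r_0'/r$ and $\gamma-\psi r_1/r$. Then (C3) holds, and (C2) follows by compactness. Taking densities with respect to the error distribution makes $M_t$ bounded, which gives (C1). Theorems \ref{thmMain} and \ref{thmInference} therefore apply.

The next example shows that the first term in Theorem \ref{thmInference}(i) cannot in general be removed, by this or any other method. The argument follows Chamberlain \cite{Chamberlain2010}, who treated pairs.

\begin{example}\label{exProbit}
Let the outcomes be binary, with failure probabilities $S(\xi+\psi)$ and $S(\xi-\psi)$ in the two groups, where $S$ is the standard normal survivor function and $\psi\ne0$. Let $\phi(\xi,\psi)$ be the vector of products $S(\xi+\psi)^jS(\xi-\psi)^k$, for $0\le j\le r_1$ and $0\le k\le r_0'$. When $\xi$ has distribution $F$, the distribution of the data is determined by $\int\phi\,dF$.

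As $\xi\to\infty$, the components of $\phi$ behave like multiples of
\[
\xi^{-j-k}\exp\{-(j+k)\xi^2/2-(j-k)\psi\xi\}.
\]
They are therefore linearly independent, and $\int\phi\phi^\T dF$ is nonsingular whenever $F$ has infinite compact support. For every $\psi'$ near $\psi$, the linear equations
\[
\int\phi(\xi,\psi')\{1+\beta^\T\phi(\xi,\psi)\}\,dF=\int\phi(\xi,\psi)\,dF
\]
thus have a small solution $\beta$. One component of $\phi$ is constant, so $(1+\beta^\T\phi)\,dF$ is a probability distribution. Together with $\psi'$, it gives the same distribution of the data as $(\psi,F)$. No estimator is consistent for all $F$ at any fixed stratum size.
\end{example}

\subsection{Generalized linear mixed models}

Let $Y_t$ follow a regular one-parameter exponential family. Suppose that its canonical parameter is an analytic function, with positive derivative, of the linear predictor $x_t\psi+z_t^\T\xi$. Assume that the covariates are bounded, and that the average of $(x_t,z_t^\T)^\T(x_t,z_t^\T)$ over the stratum has its eigenvalues bounded away from zero.

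On compact parameter sets, $M_t(y)\le C(1+|y|)$, and the Kullback--Leibler divergence for $Y_t$ is at least a multiple of the squared difference of the linear predictors. This gives (C1) and (C2). Both are preserved by the analytic change of coordinates \eqref{eqCR}, with constants that do not depend on the design.

For a random intercept, \eqref{eqCR} is
\[
\partial\xi/\partial\psi=-\textstyle\sum_tW_tx_t\big/\sum_tW_t ,
\]
where the $W_t$ are the usual working weights. The right side is bounded, so $\Psi$ may be any compact interval when the linear predictor is unrestricted. This covers logistic, probit, complementary log--log and Poisson log-linear regression. In the probit case, a truncated normal random effects likelihood can thus give valid intervals for $n$ up to $e^{c\sqrt r}$, although in Example \ref{exProbit} the parameter is not identified for any fixed $r$.

\section{Discussion}\label{secDiscussion}

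\subsection{Several common parameters}

For vector $\psi$, equation \eqref{eqCR} is overdetermined and usually has no solution \cite{CoxReid1987}. The restriction to scalar $\psi$ is thus already present in the first term of the construction.

Components can nevertheless be treated one at a time, by including the other common parameters in $\gamma$. The theorems allow any dimension $d$, and they allow some coordinates of the true $\gamma_i$ to be the same in all strata. The price is that these parameters must be identifiable within each stratum, and that their being common is not used to gain precision.

\subsection{Limits of the results}

A symmetric parametrization serves all assumed densities and all stratum sizes at once. The parametrization of Theorem \ref{thmMain} depends on both, as Example \ref{exNS2} illustrates, and it depends on $\lambda$ when $\lambda$ is estimated. We have assumed compact parameter sets and independence within strata. The constants have not been evaluated, so the results do not say how large $r$ must be in a given application.

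We do not know whether $\sqrt r$ is the best exponent in \eqref{eqMain}. The coefficients in Example \ref{exNS2} grow like $k!$, whereas our general bound is of order $(k!)^2$ up to geometric factors. This suggests that $e^{-cr}$ may be attainable, but we have not proved it.

\appendix
\section{Detailed derivations}\label{secProofs}

\subsection{Notation and moment bounds}

The letters $c$ and $C$ denote positive constants that may change from line to line. They depend only on the quantities listed in Theorem \ref{thmMain}, and never on $r$ or on the variables $N$ and $\delta$ introduced below, except where $\delta$ is stated to be fixed.

Let $\cH$ be the Hilbert space of square-integrable holomorphic functions on $\mathcal U$. On a compact subset of $\mathcal U$, each derivative of $Z\in\cH$ is bounded by a multiple of $\|Z\|$. By (C1), $\|\ell_t(y;\cdot)\|\le CM_t(y)$.

For small $\rho>0$ and $0\le s\le\rho$, let $\cD_s$ be the set of complex $(\psi,\gamma,\lambda)$ with
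\[
\operatorname{dist}(\psi,\Psi)<\rho,\qquad\operatorname{dist}(\gamma,\Gamma)<2\rho-s,\qquad\operatorname{dist}(\lambda,\Lambda)<\rho .
\]
If $(\theta,\lambda)\in\cD_0$ and $\theta'$ is the nearest point of $\Theta$, Cauchy's inequality gives $|f_t(y;\theta)|\le f_t(y;\theta')\exp\{C\rho M_t(y)\}$. For $\rho$ small enough, therefore,
\[
\int M_t^k\,|f_t(\cdot\,;\theta)|\le C^kk!\qquad(k\ge1).
\]
We define $\EE_\theta$ for complex $\theta$ as integration against $f_t(\cdot\,;\theta)$. The expectations below are holomorphic in $\theta$, and the Bartlett identities and (C3) persist by analytic continuation. Put
\[
\kappa_\theta=r^{-1}\sum_t\EE_\theta\,\ell_t(Y_t;\cdot)\in\cH,\qquad Z=r^{-1}\sum_t\ell_t(Y_t;\cdot)-\kappa_\theta .
\]

Regard the $k$th moment of $\ell_t(Y_t;\cdot)$ as an element of the $k$-fold projective tensor power of $\cH$. Its norm is at most $C^kk!$. The sum of $\prod_{B\in\pi}|B|!$ over the partitions $\pi$ of $\{1,\ldots,k\}$ into $p$ blocks is $\binom{k-1}{p-1}k!/p!$. The formula for cumulants in terms of moments then shows that the $k$th cumulant also has norm at most $C^kk!$. Let $K_k$ be the average of these cumulants over $t$.

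Holding the $K_k$ fixed, define polynomials in a complex variable $\eps$ by $\mathsf M_0=1$ and
\[
\mathsf M_k(\eps)=\sum_\pi\eps^{k-|\pi|}\bigotimes_{B\in\pi}K_{|B|}.
\]
The sum is over partitions with no singleton block, and $K_{|B|}$ occupies the positions in $B$. For $\theta\in\Theta$ we have $\mathsf M_k(1/r)=\EE_\theta Z^{\otimes k}$. Since $|\pi|\le k/2$ and $k!/p!\le k^{k-p}$, the polynomial $\mathsf M_k$ is divisible by $\eps^{\lceil k/2\rceil}$, and
\begin{equation}\label{eqMoments}
\|\mathsf M_k(\eps)\|\le(Ck|\eps|)^{k/2}\qquad(k|\eps|\le1).
\end{equation}
For $\theta\in\Theta$, the same calculation applies to $\cH$ as a real Hilbert space, on which $\|Z\|^{2k}$ arises from a multilinear form of norm one. Thus
\begin{equation}\label{eqTail}
\EE_\theta\|Z\|^{2k}\le(Ck/r)^k\quad(2k\le r),\qquad \operatorname{pr}_\theta(\|Z\|>s)\le Ce^{-cr}.
\end{equation}
The second bound holds for each fixed $s>0$, by Markov's inequality with $k$ proportional to $r$.

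\subsection{Expansion of the score bias}

Fix $(\theta,\lambda)\in\cD_0$, and for the moment treat $Z\in\cH$ as a free variable. Define functions of $u\in\mathbb C^d$ by
\[
\varphi(u)=(\kappa_\theta+Z)(\psi,\gamma+u),\qquad
\eta_Z(u)=\nabla_\psi(\kappa_\theta+Z)(\psi,\gamma+u)-\nabla_\psi(\kappa_\theta+Z)(\psi,\gamma).
\]
The subscript of $\kappa_\theta$ is not differentiated. Condition (C3) gives
\begin{equation}\label{eqEta}
|\eta_Z(u)|\le C(|u|^2+\|Z\|\,|u|).
\end{equation}

When $Z=0$, the function $\varphi$ has a critical point at zero with Hessian $-\bar\imath$, where $\bar\imath$ is the average information for $\gamma$. By (C2), $\bar\imath$ is within $O(\rho)$ of a real matrix with eigenvalues at least $2a$. For small $\|Z\|$, the implicit function theorem gives a critical point $u^*=O(\|Z\|)$. Write
\[
\varphi(u^*+z)=\varphi(u^*)-\tfrac12z^\T Q(z)z,\qquad Q(z)=-2\int_0^1(1-t)\nabla^2\varphi(u^*+tz)\,dt .
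\]
Inverting $x=Q(z)^{1/2}z$, with the principal square root, gives a chart $u=\chi(x)$ in which $\varphi=\varphi(u^*)-x^\T x/2$. The chart is holomorphic in $(x,Z,\theta)$ for $|x|$ and $\|Z\|$ less than a constant, and it is real for real data. Moreover $|\chi(x)|\le C(|x|+\|Z\|)$, and its Jacobian $J(x)$ is bounded away from zero and infinity.

Let $0<\delta\le\rho$, and let $w$ and $v$ be holomorphic and bounded by one on $|u|<\delta$. For $N\ge1$ and $g$ holomorphic on the same ball, define
\[
I_N(g)=\sum_{j=0}^N\frac{\eps^j}{2^jj!}\,\Delta_x^j\Bigl[J(x)\,g\{\chi(x)\}\,h\{\gamma+\chi(x);\lambda\}\,e^{w\{\chi(x)\}}\Bigr]_{x=0},\qquad R_N(g)=\frac{I_N(g)}{I_N(1)},
\]
where $\Delta_x$ is the Laplacian. If $\|Z\|<c\delta$, the bracket is holomorphic for $|x|<c\delta$. By Cauchy's inequality, the $j$th term is then at most $C(Cj|\eps|/\delta^2)^j\sup|g|$. The leading term of $I_N(1)$ is bounded away from zero. Hence, on a disc
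\begin{equation}\label{eqDisc}
|\eps|\le c\delta^2/N,
\end{equation}
$R_N(g)$ is holomorphic in $(\eps,Z)$ and bounded by $C\sup|g|$.

Next let $G$ be a bounded holomorphic function of $Z$ on $\|Z\|<c\delta$. Let $G_k$ be the symmetric $k$-linear form giving its $k$th Taylor term. Cauchy's inequality and polarization give $\|G_k\|\le(C/\delta)^k\sup|G|$. Define
\[
\mathsf E_NG=\sum_{k=0}^{2N+1}G_k\{\mathsf M_k(\eps)\}.
\]
By \eqref{eqMoments}, $|\mathsf E_NG|\le C\sup|G|$ on \eqref{eqDisc}, after decreasing $c$. Finally, put
\[
\cB_N(\eps;w,v)=\eps^{-1}\mathsf E_NR_N(\eta_Z)+\mathsf E_NR_N(v).
\]

\begin{lemma}\label{lemFormal}
The function $\cB_N$ is holomorphic in $\eps$ and bounded by $CN$ on \eqref{eqDisc}. For $j<N$, its $j$th Taylor coefficient $b_j(w,v)$ does not depend on $N$ or $\delta$. It is a polynomial in finitely many derivatives of $w$ and $v$ at zero, with coefficients holomorphic on $\cD_0$ and real at real points. Moreover
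\begin{equation}\label{eqbj}
b_0(w,v)=v(0),\qquad|b_j(w,v)|\le(Cj/\delta^2)^j\quad(j\ge1).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eqEta}, $|\eta_Z|\le C\delta^2$ when $|u|<\delta$ and $\|Z\|<c\delta$. Thus $|\mathsf E_NR_N(\eta_Z)|\le C\delta^2$. At $\eps=0$ this function equals $\eta_0(0)=0$. Schwarz's lemma gives the first assertion.

Increasing $N$ changes $R_N$ and $\mathsf E_N$ only by multiples of $\eps^{N+1}$, and $\delta$ does not enter their definitions. The factor $e^{w(u^*)}$ cancels from $R_N$, so the coefficients of $R_N$ are polynomials in derivatives of $w$ and $v$ at $u^*$. Taylor expansion in $Z$ converts these to derivatives at zero. The bound in \eqref{eqbj} is Cauchy's inequality on \eqref{eqDisc} with $N=j+1$.

It remains to show that the coefficient of $\eps$ in $\mathsf E_NR_N(\eta_Z)$ is zero. Let $k$ and $l$ index components of $\gamma$, with summation over repeated indices, and let subscripts denote derivatives at $\theta$. Write $\bar\imath^{\,kl}$ for the entries of $\bar\imath^{-1}$, and $\overline\EE$ for expectation averaged over $t$. There are two contributions.

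First, at $Z=0$ the function $\eta_Z$ vanishes to second order at zero. The coefficient of $\eps$ in $R_N(\eta_0)$ is therefore $\frac12\bar\imath^{\,kl}\,\overline\EE\,\ell_{\psi kl}$.

Second, at $\eps=0$ we have $R_N(\eta_Z)=\eta_Z(u^*)$, where $u^{*k}=\bar\imath^{\,kl}Z_l+O(\|Z\|^2)$. The part of $\eta_Z(u^*)$ that is quadratic in $Z$ is that of
\[
\tfrac12(\overline\EE\,\ell_{\psi kl})\,u^{*k}u^{*l}+Z_{\psi k}u^{*k}.
\]
Applied to $\mathsf M_2=\eps K_2$, it contributes $\frac12\bar\imath^{\,kl}\,\overline\EE\,\ell_{\psi kl}+\bar\imath^{\,kl}\,\overline\EE(\ell_{\psi k}\ell_l)$.

The total is
\[
\bar\imath^{\,kl}\,\overline\EE(\ell_{\psi kl}+\ell_{\psi k}\ell_l)=\bar\imath^{\,kl}\,\frac{\partial}{\partial\gamma_l}\,\overline\EE_\theta\{\ell_{\psi k}(Y;\theta)\},
\]
which vanishes by (C3).
\end{proof}

From now on $\delta_0\le\rho$ is a fixed constant such that the points within $2\delta_0$ of $\Gamma_0$ are interior to $\Gamma$.

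\begin{lemma}\label{lemTrue}
Let $(\psi,\gamma,\lambda)\in\Psi\times\Gamma_0\times\Lambda$. Suppose that $\log\tilde h$ and $\nabla_\psi\log\tilde h$ are bounded on $\Gamma$ by a constant. Suppose also that, for real $|u|<\delta_0$,
\[
\tilde h(\gamma+u;\psi,\lambda)=h(\gamma+u;\lambda)e^{w(u)},\qquad\nabla_\psi\log\tilde h(\gamma+u;\psi,\lambda)=v(u),
\]
where $w$ and $v$ are holomorphic and bounded by one on $|u|<\delta_0$. Then, for $N\le cr$,
\[
|b(\psi,\gamma,\lambda)-\cB_N(1/r;w,v)|\le Cr\{(CN/r)^{N+1}+C^Ne^{-cr}\}.
\]
\end{lemma}

\begin{proof}
Let $Z$ now be the random element defined in the previous subsection. Write $\langle\cdot\rangle$ for the mean under the posterior density on $\Gamma-\gamma$, which is proportional to $e^{r\varphi(u)}\tilde h(\gamma+u;\psi,\lambda)$. Then
\begin{equation}\label{eqScore}
\nabla_\psi\log\check m=\sum_t\nabla_\psi\ell_t(Y_t;\theta)+\langle r\eta_Z+\nabla_\psi\log\tilde h\rangle ,
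\end{equation}
and the first term has expectation zero.

Suppose that $\|Z\|\le s$, where $s$ is a small constant. Then $\varphi$ is uniformly concave near zero, and (C2) controls it elsewhere, so
\[
\varphi(u)\le\varphi(u^*)-c|u-u^*|^2\qquad(u\in\Gamma-\gamma).
\]
The region outside the image under $\chi$ of a small fixed ball therefore has posterior probability $O(e^{-cr})$.

Inside that ball, the integrals to be evaluated have the form $\int H(x)e^{-r|x|^2/2}dx$, with $H$ holomorphic and bounded on a ball of twice the radius. Replace $H$ by its Taylor polynomial of degree $2N+1$, at a cost of $(C|x|)^{2N+2}$, and extend the integral to $\RR^d$. After division by $(2\pi/r)^{d/2}$, the result is
\[
\sum_{j\le N}\frac{\Delta^jH(0)}{(2r)^jj!}+O(E),\qquad E=(CN/r)^{N+1}+C^Ne^{-cr}.
\]
Hence, with $\eps=1/r$,
\[
\langle\eta_Z\rangle=R_N(\eta_Z)+O(E),\qquad\langle\nabla_\psi\log\tilde h\rangle=R_N(v)+O(E).
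\]

Now replace each $R_N$ by its Taylor polynomial of degree $2N+1$ in $Z$. On $\|Z\|\le s$ the error is at most $(C\|Z\|)^{2N+2}$, which has expectation $O(E)$ by \eqref{eqTail}. On $\|Z\|>s$, both the posterior means and the Taylor polynomials are at most $C^N(1+\|Z\|)^{2N+1}$. By \eqref{eqTail} and the Cauchy--Schwarz inequality, that event contributes $O(C^Ne^{-cr})$. The expectation of the Taylor polynomial is exactly $\mathsf E_NR_N$ at $\eps=1/r$. Substitution in \eqref{eqScore} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thmMain}}

\begin{proof}
For functions $w$ and $v$ of $(\psi,\gamma,\lambda)$, let $b_j(w,v)$ denote the function obtained by applying Lemma \ref{lemFormal} at each point to $u\mapsto w(\psi,\gamma+u,\lambda)$ and $u\mapsto v(\psi,\gamma+u,\lambda)$. Fix $\psi_0\in\Psi$. The equations
\begin{equation}\label{eqRecursion}
v=-\sum_{j\ge1}\eps^jb_j(w,v),\qquad w=\int_{\psi_0}^\psi v\,d\psi'
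\end{equation}
determine unique formal series $w=\sum_{k\ge1}\eps^kw_k$ and $v=\sum_{k\ge1}\eps^kv_k$, because the coefficient of $\eps^k$ on the right of the first equation involves only earlier terms. The coefficients are holomorphic on $\cD_0$ and real at real points.

\emph{Growth of the coefficients.} We claim that, for some constant $B$,
\begin{equation}\label{eqGevrey}
|w_k|,\ |v_k|\le(Bk^2)^k\quad\text{on }\cD_\rho\qquad(k\ge1).
\end{equation}
Fix $k$, and put $\delta=\rho/k$ and $\eps_0=1/(Bk^2)$. Starting from $w^{(0)}=v^{(0)}=0$, define for $l=1,\ldots,k$
\[
v^{(l)}=-\sum_{j=1}^l\eps^jb_j\bigl(w^{(l-j)},v^{(l-j)}\bigr),\qquad w^{(l)}=\int_{\psi_0}^\psi v^{(l)}d\psi' .
\]
By induction, $w^{(l)}$ and $v^{(l)}$ agree with the formal solution modulo $\eps^{l+1}$.

We show, also by induction, that they are bounded by one on $\cD_{l\delta}$ for $|\eps|\le\eps_0$. At a point of $\cD_{l\delta}$, the ball of radius $j\delta$ in the variable $\gamma$ lies in $\cD_{(l-j)\delta}$. We may therefore apply \eqref{eqbj} to the $j$th term with radius $j\delta$, obtaining
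\[
|v^{(l)}|\le\sum_{j\ge1}\Bigl\{\frac{Cj\eps_0}{(j\delta)^2}\Bigr\}^j\le\sum_{j\ge1}\Bigl(\frac{C}{B\rho^2}\Bigr)^j .
\]
The domain of $\psi$ is bounded and convex, so $|w^{(l)}|\le C\sup|v^{(l)}|$. Both bounds are less than one if $B$ is large, independently of $k$ and $l$. Since $w_k$ and $v_k$ are the coefficients of $\eps^k$ in $w^{(k)}$ and $v^{(k)}$, Cauchy's inequality in $\eps$ proves \eqref{eqGevrey}.

\emph{Truncation.} Let
\[
N=\lfloor\{r/(4eB)\}^{1/2}\rfloor,\qquad\eps_1=1/(4BN^2),
\]
so that $1/r\le\eps_1/e$. Let $W(\eps)$ and $V(\eps)$ be the formal series truncated after $\eps^N$. By \eqref{eqGevrey}, for $|\eps|\le\eps_1$ they are bounded by one on $\cD_\rho$. They are also bounded there by
\[
B|\eps|\sum_{k\ge1}k^24^{-(k-1)}=O(|\eps|).
\]
For large $r$, the disc $|\eps|\le\eps_1$ lies in \eqref{eqDisc} with $\delta_0$ and $N+1$ in place of $\delta$ and $N$. At each point of $\Psi\times\Gamma_0\times\Lambda$, the function
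\[
\eps\mapsto\cB_{N+1}\{\eps;W(\eps),V(\eps)\}
\]
is then holomorphic and bounded by $CN$ on that disc. Its Taylor coefficients through order $N$ are those of $V+\sum_{j\ge1}\eps^jb_j(W,V)$, and these vanish by \eqref{eqRecursion}. Schwarz's lemma gives
\begin{equation}\label{eqSchwarz}
|\cB_{N+1}\{1/r;W(1/r),V(1/r)\}|\le CNe^{-N-1}.
\end{equation}

\emph{The change of coordinates.} Write $w=W(1/r)$, so that $\nabla_\psi w=V(1/r)$. Fix $s_0$ in the range of the first coordinate $\gamma_1$ of $\gamma$. Suppressing the other arguments, define $\sigma$ by
\[
\int_{\gamma_1}^{\gamma_1+\sigma}h(s)\,ds=\int_{s_0}^{\gamma_1}h(s)\{e^{w(s)}-1\}\,ds .
\]
The right side is $O(1/r)$ on a fixed complex neighbourhood of $\Psi\times\Gamma\times\Lambda$. By the implicit function theorem and Cauchy's inequality, $\sigma$ and each of its derivatives are $O(1/r)$. Differentiation gives
\[
h(\gamma_1+\sigma)\,(1+\partial\sigma/\partial\gamma_1)=he^w .
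\]

Let $\omega(\gamma)$ be a fixed smooth function, compactly supported in the interior of $\Gamma$ and equal to one within $\delta_0$ of $\Gamma_0$. Put
\[
\tau=(\gamma_1+\omega\sigma,\gamma_2,\ldots,\gamma_d).
\]
For large $r$ this is a diffeomorphism of $\Gamma$ with the stated closeness to the identity. The density $\tilde h$ in \eqref{eqAssumed} equals $he^w$ within $\delta_0$ of $\Gamma_0$, and $\log\tilde h$ and each of its derivatives are bounded uniformly in $r$.

Lemma \ref{lemTrue} now applies with $N+1$ in place of $N$. Since $N$ is of order $\sqrt r$, its error term and the right side of \eqref{eqSchwarz} are both at most $Ce^{-c\sqrt r}$.
\end{proof}

\subsection{Proof of Theorem \ref{thmInference}}

\begin{proof}
Let $Z_i$ and $\kappa_i$ be the quantities $Z$ and $\kappa_\theta$ for stratum $i$, at $\theta_i=(\psi^*,\gamma_i)$. Write $\bar\ell_i=\kappa_i+Z_i$, and let $j_i$ be the average information for $\psi$ in that stratum. Then $I_n=r\sum_ij_i$ and $c\le j_i\le C$. All bounds below are uniform in $\lambda$ and in the $\gamma_i$.

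\emph{Localization.} By (C2),
\[
r^{-1}\log\check m_i(Y_i;\psi,\lambda)\le\kappa_i(\theta_i)-a(\psi-\psi^*)^2+C\|Z_i\| .
\]
Restricting the integral \eqref{eqAssumed} to a ball of radius $1/r$ about $\gamma_i$ gives
\[
r^{-1}\log\check m_i(Y_i;\psi^*,\lambda)\ge\kappa_i(\theta_i)-C\|Z_i\|-Cr^{-1}\log r .
\]
Since $L(\hat\psi,\hat\lambda)\ge L(\psi^*,\hat\lambda)$, it follows from \eqref{eqTail} and independence that
\begin{equation}\label{eqLocal}
(\hat\psi-\psi^*)^2\le Cr^{-1/2}+O_p\{(nr)^{-1/2}\}.
\end{equation}

\emph{Curvature.} Denote posterior means and variances at $(\psi,\lambda)$ by $\langle\cdot\rangle$ and $\operatorname{var}$. Then
\[
r^{-1}\nabla^2_{\psi\psi}\log\check m_i=\bigl\langle\nabla^2_{\psi\psi}(\bar\ell_i+r^{-1}\log\tilde h)\bigr\rangle+r\operatorname{var}\bigl\{\nabla_\psi(\bar\ell_i+r^{-1}\log\tilde h)\bigr\}.
\]
Suppose that $|\psi-\psi^*|$ and $\|Z_i\|$ are at most a small constant $s$, and let $e_i$ be their sum. The function $\bar\ell_i(\psi,\cdot)$ has a maximizer $\hat\gamma$ within $Ce_i$ of $\gamma_i$, and it falls from its maximum by between $c|\gamma-\hat\gamma|^2$ and $C|\gamma-\hat\gamma|^2$. Hence
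\begin{equation}\label{eqPosterior}
\langle|\gamma-\hat\gamma|^k\rangle\le Cr^{-k/2}\qquad(k\le4).
\end{equation}
By (C3), $\nabla^2_{\psi\gamma}\bar\ell_i(\psi,\hat\gamma)=O(e_i)$. The variance term above is therefore $O(e_i^2+r^{-1})$, and the mean term is $-j_i+O(e_i+r^{-1/2})$.

If instead $\|Z_i\|>s$, both terms are at most $Cr(1+\|Z_i\|)^2\le Cr\|Z_i\|^4$. In either case, for $|\psi-\psi^*|\le s$,
\[
|r^{-1}\nabla^2_{\psi\psi}\log\check m_i+j_i|\le C(|\psi-\psi^*|+r^{-1/2}+\|Z_i\|+r\|Z_i\|^4).
\]
Summing and using \eqref{eqTail},
\begin{equation}\label{eqCurv}
|I_n^{-1}\nabla^2_{\psi\psi}L(\psi,\lambda)+1|\le C|\psi-\psi^*|+Cr^{-1/2}+O_p\{(nr)^{-1/2}\}.
\end{equation}

\emph{Score.} By \eqref{eqScore},
\[
\nabla_\psi L(\psi^*,\lambda)=U_n+\sum_iD_i(\lambda),\qquad U_n=\sum_{i,t}\nabla_\psi\ell_{it}(Y_{it};\theta_i),
\]
where $D_i=\langle r\eta_{Z_i}+\nabla_\psi\log\tilde h\rangle$. Theorem \ref{thmMain} gives $|\EE D_i|\le Ce^{-c\sqrt r}$.

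The posterior depends on $\lambda$ only through $\tilde h$, whose logarithmic derivatives are bounded. So $D_i$ and its derivatives in $\lambda$ up to order $q$ are at most $C(1+r\langle|\eta_{Z_i}|\rangle)$. This is at most $C(1+r\|Z_i\|^2)$: use \eqref{eqEta} and \eqref{eqPosterior} when $\|Z_i\|\le s$, and \eqref{eqEta} alone otherwise. The last bound has bounded second moment. Sobolev's inequality on $\Lambda$ and independence then give
\[
\EE\sup_\lambda\Bigl|\sum_i(D_i-\EE D_i)\Bigr|^2\le Cn .
\]
Consequently
\begin{equation}\label{eqScoreSum}
\sup_\lambda|\nabla_\psi L(\psi^*,\lambda)-U_n|\le Cne^{-c\sqrt r}+O_p(n^{1/2}).
\end{equation}

\emph{Conclusion.} Part (i) is trivial when $nr$ is bounded. Otherwise, for $r\ge r_0$ with $r_0$ large, \eqref{eqLocal} and \eqref{eqCurv} show that, with probability tending to one, $\nabla^2_{\psi\psi}L\le-I_n/2$ on an interval containing $\psi^*$ and $\hat\psi$. The inequality $L(\hat\psi,\hat\lambda)\ge L(\psi^*,\hat\lambda)$ then implies
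\[
|\hat\psi-\psi^*|\le4|\nabla_\psi L(\psi^*,\hat\lambda)|/I_n .
\]
Since $U_n$ has mean zero and variance $I_n$, part (i) follows from \eqref{eqScoreSum}.

Under the conditions of part (ii), the right side of \eqref{eqScoreSum} is $o_p(I_n^{1/2})$, so $I_n^{1/2}(\hat\psi-\psi^*)=O_p(1)$. By \eqref{eqCurv},
\[
L(\psi^*+tI_n^{-1/2},\lambda)-L(\psi^*,\lambda)=tI_n^{-1/2}U_n-t^2/2+o_p(1),
\]
uniformly in $\lambda$ and in bounded $t$. Because the error is uniform in $\lambda$, the profile log-likelihood $\max_\lambda L$ has the same expansion. Thus
\[
I_n^{1/2}(\hat\psi-\psi^*)=I_n^{-1/2}U_n+o_p(1),
\]
and the likelihood ratio statistic is $U_n^2/I_n+o_p(1)$. Lyapunov's theorem gives $I_n^{-1/2}U_n\to_dN(0,1)$. The statement about the second derivative follows from \eqref{eqCurv}.
\end{proof}

\subsection{Proof of Proposition \ref{propExact}}

\begin{proof}
For small $\beta\in V_{\psi_0}$, put
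\[
h_\beta(\gamma)=h(\gamma)\{1+\beta^\T p(\psi_0,\gamma)\}>0,\qquad\mu(\psi,\beta)=\int_\Gamma p(\psi,\gamma)h_\beta(\gamma)\,d\gamma\in V_\psi .
\]
The linear map $B_\psi=\nabla_\beta\mu$ sends $V_{\psi_0}$ into $V_\psi$. At $\psi_0$ it is the matrix $\int pp^\T h\,d\gamma$ acting on its own range, and so is invertible. As $\dim V_\psi$ is locally constant, $B_\psi$ is an isomorphism for $\psi$ near $\psi_0$.

Let $\Pi$ be the orthogonal projection on $V_\psi$ for the inner product $(x,x')=\sum_yx_yx'_y/\mu_y$. The differential equation
\[
d\beta/d\psi=-B_\psi^{-1}\Pi\,\nabla_\psi\mu,\qquad\beta(\psi_0)=0,
\]
has an analytic right side, and therefore a local solution. Along it, $\dot\mu=d\mu/d\psi=(I-\Pi)\nabla_\psi\mu$ is orthogonal to $V_\psi$.

Orthogonality to $\mu$ says that $\sum_y\mu_y=\int h_\beta\,d\gamma$ is constant, so $h_\beta$ remains a probability density. Orthogonality to $p(\psi,\gamma)$ says that the score $\dot\mu_y/\mu_y$ has mean zero under $(\psi,\gamma)$, for every $\gamma\in\Gamma$. The scores obtained by varying the mixing distribution are the mean-zero functions $x_y/\mu_y$ with $x\in V_\psi$. Thus $\dot\mu_y/\mu_y$ is the residual of the score for $\psi$ after projection on them, which is the efficient score.

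Finally, $h_\beta$ and $h$ are smooth positive densities on a box. Matching their successive conditional distribution functions defines a diffeomorphism $\tau(\cdot\,;\psi)$ of $\Gamma$ that carries the first to the second.
\end{proof}

\end{document}
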